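\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\depth}{\operatorname{depth}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Translation Invariants, the Lowering Operator, and Perfection of Two-Rowed Specht Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of McDaniel and Watanabe that a two-rowed Specht ideal is perfect when the characteristic is zero or at least the length of the second row. Up to one free variable, the quotient ring is the kernel of $\sum_i\partial/\partial x_i$ acting between two Cohen--Macaulay Stanley--Reisner rings, so the theorem follows from the depth lemma. The same setting shows that perfection fails in all the remaining characteristics, as Yanagawa conjectured, and it recovers the perfection criterion for Specht-monomial ideals.
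\end{abstract}

\section{Introduction}

Let $\F$ be a field of characteristic $p\geq 0$, and let $R=\F[x_1,\ldots,x_n]$, graded by degree. The Specht polynomials of a two-rowed partition $(n-k,k)$ are the products $(x_{i_1}-x_{j_1})\cdots(x_{i_k}-x_{j_k})$ with $2k$ distinct indices. The ideal they generate is the \emph{Specht ideal}, which McDaniel and Watanabe \cite{MW} denote by $\fa(n,k,k)$. We give a short proof of their theorem on the perfection of these ideals, and complete it to an equivalence. In geometric terms the result is the following.

\begin{proposition}\label{prop:geom}
Let $\frac n2+1\leq h\leq n$, and let $X_{n,h}\subset\mathbb{A}^n_\F$ be the reduced union of the linear subspaces on which some $h$ coordinates agree. Then $X_{n,h}$ is Cohen--Macaulay if and only if $p=0$ or $p\geq n-h+1$.
\end{proposition}

Over $\mathbb{C}$ this is due to Etingof--Gorsky--Losev \cite[Proposition 3.11]{EGL}, whose proof uses rational Cherednik algebras. That the ideal of $X_{n,h}$ is a Specht ideal goes back to Li--Li \cite{LL}. Yanagawa \cite{Yana} proved this again, and Murai--Ohsugi--Yanagawa \cite{MOY} gave a short proof of the theorem of Haiman and Woo that all Specht ideals are radical. Shibata--Yanagawa \cite{SY} constructed the minimal free resolution in characteristic zero by elementary means, taking the Cohen--Macaulay property as an input. The only earlier elementary proof of that property known to us is the one in \cite{MW}. It passes through a standard basis theorem, a weak Lefschetz theorem of Kustin--Vraciu \cite{KV}, two decomposition theorems, and an induction through four families of ideals.

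A homogeneous ideal $I\subset R$ is \emph{perfect} exactly when $R/I$ is Cohen--Macaulay. Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $n\geq 2k+2$.
\begin{enumerate}
\item If $p=0$ or $p\geq k+1$, then $\fa(n,k+1,k+1)$ is perfect.
\item If $0<p\leq k$, then $\fa(n,k+1,k+1)$ is not perfect. Its quotient ring has dimension $k+1$ and depth at most $k+2-p$.
\end{enumerate}
\end{theorem}

Part (1) and the case $k=p$ of part (2) make up \cite[Theorem 1.2]{MW}, where the number of variables is called $n+1$. The cases $k>p$ settle \cite[Conjecture 1.9]{MW}, and with it Yanagawa's conjecture \cite[Conjecture 5.5]{Yana}.

Our method is to regard $R$ as a polynomial ring in one variable over its subring of translation invariants:
\[
A=\F[x_2-x_1,\ldots,x_n-x_1],\qquad t=x_1,\qquad R=A[t].
\]
Write $\delta(f)$ for the degree of $f$ as an element of $A[t]$, with $\delta(0)=-\infty$. Each variable $x_i=t+(x_i-x_1)$ is then monic with $\delta(x_i)=1$. Let $M_d=(x_1,\ldots,x_n)^{(d)}$ be the ideal generated by the square-free monomials of degree $d$, with $M_0=R$. Following \cite{MW}, for $0\leq k\leq d\leq n-k$ we call a product
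\[
F=(x_{i_1}-x_{j_1})\cdots(x_{i_k}-x_{j_k})\cdot x_{i_{k+1}}\cdots x_{i_d}
\]
with $k+d$ distinct indices a \emph{shifted Specht polynomial of type $(k,d)$}. It lies in $M_d$ and has $\delta(F)=d-k$. A direct induction gives a converse, valid in every characteristic.

\begin{theorem}\label{thm:gen}
Let $0\leq k\leq d\leq n-k$. The $A$-module
\[
W(n,k,d)=\{f\in M_d \mid \delta(f)\leq d-k\}
\]
is generated by the shifted Specht polynomials of type $(k,d)$.
\end{theorem}

In particular, for $2d\leq n$ the Specht polynomials of degree $d$ generate the ideal
\[
\fb_d=A\cap M_d
\]
of $A$. Now the \emph{lowering operator} $D=\partial/\partial x_1+\cdots+\partial/\partial x_n$ is just $d/dt$ on $A[t]$. Comparing leading terms gives the exact sequence on which the proof rests.

\begin{theorem}\label{thm:exact}
Let $k\geq 1$ and $n\geq 2k+1$. If $p=0$ or $p\geq k+1$, then
\[
0\longrightarrow A/\fb_{k+1}\longrightarrow R/M_{k+1}\stackrel{D}{\longrightarrow}R/M_k\longrightarrow 0
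\]
is an exact sequence of finitely generated $A$-modules.
\end{theorem}

The two monomial quotients are Cohen--Macaulay of dimensions $k$ and $k-1$, so Theorem \ref{thm:main}(1) follows at once. When $0<p\leq k$ the class of $t^p$ is an extra element of the kernel of $D$, and its annihilator gives Theorem \ref{thm:main}(2).

The same sequence handles the \emph{Specht-monomial ideal} $I(n,k)=\fa(n,k,k)+M_{k+1}$, the subject of the second main result of McDaniel and Watanabe.

\begin{theorem}[{\cite[Theorem 1.8]{MW}}]\label{thm:SM}
Let $k\geq1$ and $n\geq 2k+1$. Put $y_i=x_n-x_i$ and $Y=(y_1,\ldots,y_{n-1})^{(k)}+(x_n^2)$. Then each of the following conditions implies the other two.
\begin{enumerate}
\item $p=0$ or $p\geq k+1$.
\item $I(n,k)=I(n-1,k-1)R\cap Y$, where $I(n-1,0)$ is the unit ideal.
\item $I(n,k)$ is perfect.
\end{enumerate}
\end{theorem}

Their statement also records that (1) is equivalent to the weak Lefschetz property of $\F[x_1,\ldots,x_{2k}]/(x_1^2,\ldots,x_{2k}^2)$. They quote this from \cite{KV}, and we do not use it.

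Several ingredients are borrowed. Besides the shifted Specht polynomials, \cite{MW} already uses difference coordinates, the operator $D$ on square-free forms, and the elementary symmetric polynomial $e_p(x_1,\ldots,x_{2p-1})$ as an obstruction in characteristic $p$. In the proof of Theorem \ref{thm:gen}, Step 1 is a leading coefficient reduction of the kind used in \cite{MOY}, and Step 2 follows the recursion on $(n,k,d)$ in \cite[Lemma 2.2]{MW}. Filtering an ideal by the degree in one variable is the idea behind Green's partial elimination ideals \cite{Green}. What is new here is to apply this filtration to $M_d$ over $A$, and to deduce perfection from Theorem \ref{thm:exact}.

Section \ref{sec:gen} proves Theorem \ref{thm:gen}, and Section \ref{sec:D} proves Theorem \ref{thm:exact}. Section \ref{sec:perf} deduces Theorem \ref{thm:main} and then Theorem \ref{thm:SM}. The only outside results used are the textbook facts on depth listed at the start of Section \ref{sec:perf}.

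\tableofcontents

\section{Shifted Specht Polynomials and Translation Invariants}\label{sec:gen}

A polynomial lies in $M_d$ exactly when each of its monomials involves at least $d$ variables. Equivalently, for $1\leq d\leq n$,
\begin{equation}\label{eq:primes}
M_d=\bigcap_{|H|=n-d+1}P_H,\qquad\text{where } P_H=(x_i\mid i\in H)\text{ for } H\subseteq\{1,\ldots,n\}.
\end{equation}
We first record what Theorem \ref{thm:gen} says about Specht ideals.

\begin{corollary}\label{cor:specht}
Let $1\leq d\leq n/2$. Then $\fb_d$ is generated by the Specht polynomials of degree $d$, and
\[
R/\fa(n,d,d)=(A/\fb_d)[t].
\]
This ring is the coordinate ring of $X_{n,n-d+1}$.
\end{corollary}

\begin{proof}
We have $\fb_d=W(n,d,d)$, which gives the generators and the displayed equality. For $h\in H$ we have $R=A[x_h]$ and $P_H=(x_i-x_h\mid i\in H)+(x_h)$, so $A\cap P_H$ is generated by these differences. Contracting \eqref{eq:primes} to $A$ and extending to $A[t]$ therefore exhibits $\fa(n,d,d)$ as the ideal of $X_{n,n-d+1}$.
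\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Write $R'$, $A'$, $M'_d$ for the analogues of $R$, $A$, $M_d$ in the variables $x_1,\ldots,x_{n-1}$. For $n\geq2$ we have $R'=A'[t]$ and $A=A'[x_n-t]$, so $\delta$ has the same meaning in $R'$ as in $R$.

\begin{proof}
Let $N(n,k,d)\subseteq W(n,k,d)$ be the $A$-module generated by the polynomials of type $(k,d)$. We prove equality by induction on $n$. If $k=0$ and $d\in\{0,n\}$, then $M_d$ is generated by the single monic polynomial $x_1\cdots x_d$, and both modules equal $A\cdot x_1\cdots x_d$. This covers $n=1$.

Suppose that $k\geq1$, and let $f\in W(n,k,d)$. We are free to change $f$ by elements of $N(n,k,d)$.

\medskip
\noindent\textbf{Step 1: reduction to $f\in R'$.}
Let $gx_n^r$ be the leading term of $f$ in $R'[x_n]$, and suppose $r\geq1$. Then $g\in M'_{d-1}$. Since $g$ is also the leading coefficient of $f$ in $R'[x_n-t]$, we have $\delta(g)\leq\delta(f)\leq d-k$. Thus $g\in W(n-1,k-1,d-1)$, and by induction $g=\sum c_FF$, with $c_F\in A'$ and $F\in R'$ of type $(k-1,d-1)$. Each $F$ involves $k+d-2\leq n-2$ variables, so it omits some $x_{i(F)}$ with $i(F)<n$. Subtracting
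\[
\sum c_F\,(x_n-x_{i(F)})^r\,F\ \in\ N(n,k,d)
\]
from $f$ lowers $r$. Repeating this, we may assume that $f\in R'$.

\medskip
\noindent\textbf{Step 2: the case $f\in R'$.}
Now $f\in W(n-1,k-1,d)$. By induction $f=\sum c_FF$, with $c_F\in A'$ and $F\in R'$ of type $(k-1,d)$. As $d>k-1$, each $F$ has a variable among its factors, say $F=x_{i(F)}G_F$. Then
\[
f=\sum c_F\,(x_{i(F)}-x_n)\,G_F+x_nh,\qquad\text{where } h=\sum c_FG_F\in R'.
\]
The first sum lies in $N(n,k,d)$, so $x_nh\in W(n,k,d)$. This means that $h\in M'_{d-1}$ and $\delta(h)\leq d-k-1$. If $d=k$, then $h=0$. If $d>k$, then $h\in W(n-1,k,d-1)=N(n-1,k,d-1)$ by induction, and so $x_nh\in N(n,k,d)$. In both cases $f\in N(n,k,d)$.

\medskip
It remains to treat $k=0$ with $0<d<n$. Subtracting an $A$-multiple of the monic polynomial $x_1\cdots x_d$ moves any $f\in W(n,0,d)$ into $W(n,1,d)$. We have just shown that this module equals $N(n,1,d)$, which is contained in $N(n,0,d)$.
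\end{proof}

\section{The Lowering Operator}\label{sec:D}

The derivation $D$ kills $A$ and sends $t$ to $1$, so it is the $A$-linear map $d/dt$. Differentiating a monomial removes at most one of its variables, so $D(M_{k+1})\subseteq M_k$. Also, division by the monic polynomial $x_1\cdots x_d\in M_d$ shows that for $1\leq d\leq n$,
\begin{equation}\label{eq:finite}
R/M_d\ \text{ is generated over $A$ by }\ 1,t,\ldots,t^{d-1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}
The first map is injective by the definition of $\fb_{k+1}$, and the composite of the two maps is zero. The second map is surjective by \eqref{eq:finite}, because $t^{j-1}=D(t^j/j)$ for $1\leq j\leq k$.

Take a class in the kernel of the second map, and represent it by a polynomial $f$ with $j=\delta(f)$ as small as possible. Then $j\leq k$ by \eqref{eq:finite}. We must show that $f\in A$, so suppose that $j\geq1$. Since $Df\in M_k$ and $\delta(Df)\leq j-1$, Theorem \ref{thm:gen} gives
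\[
Df=\sum c_FF,\qquad\text{with $c_F\in A$ and $F$ of type $(k+1-j,\,k)$}.
\]
Each $F$ involves $2k+1-j<n$ variables, so it omits some $x_{i(F)}$. Hence
\[
g=\sum c_F\,x_{i(F)}\,F\ \in\ M_{k+1}.
\]
As $x_{i(F)}-t\in A$ and $\delta(F)=j-1$, we have $\delta(g-t\,Df)<j$. We also have $\delta(jf-t\,Df)<j$. So $f-g/j$ represents the same class as $f$ and has $\delta(f-g/j)<j$, a contradiction.
\end{proof}

\subsection{Small Characteristic}

When $0<p\leq k$ the division by $j$ fails at $j=p$, and the next lemma describes the result. For a set $U$ of indices, let $e_U$ be the elementary symmetric polynomial of degree $p$ in the variables $x_i$ with $i\in U$.

\begin{lemma}\label{lem:small}
Let $0<p\leq k$ and $n\geq 2k+1$. Then $e_U\in t^p+A$ whenever $|U|=2p-1$, and
\[
\fb_{k+1-p}\cdot t^p\subseteq A+M_{k+1}.
\]
\end{lemma}

\begin{proof}
Write $x_i=a_i+t$ with $a_i\in A$. Expanding gives
\[
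e_U=\sum_{j=0}^p\binom{p-1+j}{j}\,e_{p-j}(a_i\mid i\in U)\,t^j .
\]
The binomial coefficient is $p(p+1)\cdots(p+j-1)/j!$. Modulo $p$ it is $0$ for $0<j<p$ and $1$ for $j=p$. This proves the first claim.

By Corollary \ref{cor:specht}, $\fb_{k+1-p}$ is generated by Specht polynomials $F$, each involving $2(k+1-p)\leq n-(2p-1)$ variables. Given $F$, choose $U$ of size $2p-1$ avoiding its indices. Then $Fe_U\in M_{k+1}$, so $Ft^p=F(t^p-e_U)+Fe_U\in A+M_{k+1}$.
\end{proof}

\section{Perfection of Specht and Specht-Monomial Ideals}\label{sec:perf}

We use three standard facts about finitely generated graded modules, with depth taken at the homogeneous maximal ideal; see \cite[Section 1.2]{BH}.
\begin{enumerate}
\item[(a)] (Depth lemma.) If $0\to V_1\to V_2\to V_3\to0$ is exact and $d_i=\depth V_i$, then
\[
d_1\geq\min\{d_2,d_3+1\},\qquad d_2\geq\min\{d_1,d_3\},\qquad d_3\geq\min\{d_1-1,d_2\}.
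\]
\item[(b)] The depth of a module is at most the dimension of any of its non-zero submodules.
\item[(c)] An $R$-module that is finitely generated over $A$ has the same depth and the same dimension over $A$ as over $R$.
\end{enumerate}
By \eqref{eq:finite}, fact (c) applies to $R/M_d$ and its quotients. The Cohen--Macaulay property of $R/M_d$ is well known; we include the usual induction, which also appears in \cite{MW}.

\begin{lemma}\label{lem:monomial}
For $1\leq d\leq n$, the ring $R/M_d$ is Cohen--Macaulay of dimension $d-1$, and $\dim A/\fb_d=d-1$.
\end{lemma}

\begin{proof}
The ring $R/M_d$ is a field if $d=1$ and a hypersurface if $d=n$. Otherwise there is an exact sequence
\[
0\longrightarrow (R'/M'_{d-1})[x_n]\stackrel{x_n}{\longrightarrow}R/M_d\longrightarrow R'/M'_d\longrightarrow0 .
\]
Its outer terms are Cohen--Macaulay of dimension $d-1$ by induction on $n$, and by (a) so is the middle term. Finally, $R/M_d$ is finite over its subring $A/\fb_d$, so the two rings have the same dimension.
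\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Put $B=A/\fb_{k+1}$. Then $R/\fa(n,k+1,k+1)=B[t]$ by Corollary \ref{cor:specht}, and $\dim B=k$ by Lemma \ref{lem:monomial}.

(1) Theorem \ref{thm:exact}, Lemma \ref{lem:monomial} and (a) give
\[
\depth B\geq\min\{k,\,(k-1)+1\}=k .
\]
So $B$ is Cohen--Macaulay, and hence so is $B[t]$.

(2) Consider the $A$-module $C=R/(A+M_{k+1})$ and the exact sequence
\[
0\longrightarrow B\longrightarrow R/M_{k+1}\longrightarrow C\longrightarrow0 .
\]
The class of $t^p$ in $C$ is non-zero, because $t^p\notin A$ and $M_{k+1}$ vanishes in degree $p\leq k$. By Lemma \ref{lem:small} this class is killed by $\fb_{k+1-p}$, so by Lemma \ref{lem:monomial} it generates a submodule of dimension at most $k-p$. Now (b) and (a) give
\[
k-p\geq\depth C\geq\min\{\depth B-1,\,k\}.
\]
Therefore $\depth B[t]=\depth B+1\leq k+2-p<k+1=\dim B[t]$.
\end{proof}

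Proposition \ref{prop:geom} follows from Corollary \ref{cor:specht} and Theorem \ref{thm:main} with $k=n-h$, except when $h=n$, in which case $X_{n,h}$ is a line.

\subsection{Proof of Theorem \ref{thm:SM}}

We compare $I(n,k)$ with
\[
I^*(n,k)=\{f\in R\mid f\in M_k\text{ and }Df\in M_k\}.
\]
By the product rule this is an ideal, and it contains the generators of $I(n,k)$.

\begin{lemma}\label{lem:star}
In every characteristic, $I^*(n,k)=I^*(n-1,k-1)R\cap Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:primes}, $I^*(n,k)$ is the intersection of the ideals $Q_H=\{f\mid f,Df\in P_H\}$ with $|H|=n-k+1$. For any $h\in H$ we claim that
\[
Q_H=(x_h-x_i\mid i\in H)+(x_h^2).
\]
The listed generators lie in $Q_H$. Modulo them, any polynomial has the form $u+vx_h$, where $u$ and $v$ involve only variables indexed outside $H$. If $u+vx_h\in Q_H$, the two defining conditions force first $u=0$ and then $v=0$. This proves the claim.

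It follows that the $Q_H$ with $n\notin H$ intersect in $I^*(n-1,k-1)R$. For $n\in H$, take $h=n$. These $Q_H$ are monomial ideals in $y_1,\ldots,y_{n-1},x_n$, and by \eqref{eq:primes} for the variables $y_i$ they intersect in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SM}]
Write $I=I(n,k)$. In every characteristic, Corollary \ref{cor:specht} gives
\begin{equation}\label{eq:cap}
(A+M_{k+1})\cap M_k=\fb_k+M_{k+1}\subseteq I\subseteq M_k .
\end{equation}

Assume (1). Theorem \ref{thm:exact} gives $I^*(n,k)\subseteq A+M_{k+1}$, so $I^*(n,k)=I$ by \eqref{eq:cap}. Likewise $I^*(n-1,k-1)=I(n-1,k-1)$, trivially so if $k=1$. Thus Lemma \ref{lem:star} gives (2). Since $A\cap I=\fb_k$ by \eqref{eq:cap}, Theorem \ref{thm:exact} also yields an exact sequence
\[
0\longrightarrow A/\fb_k\longrightarrow R/I\stackrel{D}{\longrightarrow}R/M_k\longrightarrow0 .
\]
The outer terms are Cohen--Macaulay of dimension $k-1$, by Theorem \ref{thm:main}(1) and Lemma \ref{lem:monomial} (for $k=1$ both are $\F$). Now (a) gives (3).

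Assume instead that $0<p\leq k$. Let $\alpha=Fe_U$, where $U=\{1,\ldots,2p-1\}$ and $F$ is a Specht polynomial of degree $k-p$ in $x_{2p},\ldots,x_{2k-1}$, with $F=1$ if $k=p$. Then $\alpha$ is a square-free form of degree $k$ in $R'$. By Lemma \ref{lem:small} we have $\alpha\in Ft^p+A$, so $D\alpha=0$ and $\alpha\notin A$. The forms of degree $k$ in $I$ all lie in $A$, so $\alpha\notin I$. On the other hand, $\alpha\in M'_k\subseteq I(n-1,k-1)$ and $\alpha\in I^*(n,k)\subseteq Y$. Hence (2) fails.

Finally, Lemma \ref{lem:small} and \eqref{eq:cap} give $\fb_{k+1-p}\cdot\alpha\subseteq(A+M_{k+1})\cap M_k\subseteq I$. Applying (b) to the $A$-submodule of $R/I$ generated by $\alpha$, we obtain
\[
\depth R/I\leq k-p<k-1=\dim R/M_k\leq\dim R/I .
\]
Hence (3) fails as well.
\end{proof}

\end{document}
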